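\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\paragraph{#1}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\Output}{\mathsf{output}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{String 2-Covers via Harmonic Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings form a $2$-cover of a length-$n$ string $S$ if their occurrences, taken together, contain all indices of $S$.
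Boneh, Golan, and Shur [ESA 2024] showed how to report the $2$-covers of total length at most $m$ in $O(n\log^5 n+\Output\cdot\log^3 n)$ time.
They also gave near-linear time algorithms that find a shortest $2$-cover and that build an oracle recognizing $2$-covers.

We give a short proof of all three results.
One string of a $2$-cover is always a prefix of $S$, and as a prefix grows letter by letter, the set of indices it covers undergoes only $O(n\log n)$ changes.
This leads to an oracle with $O(n\log^4 n)$ preprocessing time and $O(\log^2 n)$ query time.
The other two problems reduce to this oracle as a black box.
In particular, reporting takes $O(n\log^4 n+\Output\cdot\log^2 n)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A string whose occurrences in $S$ contain all indices of $S$ is called a \emph{cover} of $S$.
The notion goes back to Apostolico and Ehrenfeucht~\cite{AE93}, and Moore and Smyth~\cite{MS94} computed all covers in linear time.
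When many strings may share the task of covering, minimizing their number for a prescribed length is NP-hard~\cite{CIMS05}.

The first case in between is that of two strings, called a \emph{$2$-cover}.
Radoszewski and Straszy\'nski~\cite{RS20} treated two strings of equal length in time near-linear in the input and the output.
Boneh, Golan, and Shur~\cite{BGS24} removed the restriction on lengths.
With the \emph{length} of a pair $\{X,Y\}$ defined as $|X|+|Y|$, they studied three problems on a string $S$ of length $n$:
\begin{itemize}
\item \textsf{All\_2-covers}$(S,m)$: list the $2$-covers of $S$ whose length does not exceed $m$;
\item \textsf{Shortest\_2-cover}$(S)$: return one $2$-cover of $S$ of the least possible length;
\item \textsf{2-cover\_Oracle}$(S)$: preprocess $S$ so that any pair of its substrings can be tested for being a $2$-cover.
\end{itemize}
Their bounds are $O(n\log^5n+\Output\cdot\log^3n)$ for the first problem, $O(n\log^4n)$ for the second, and $O(n\log^5 n)$ preprocessing time with $O(\log^3n)$ query time for the third.
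We know of no other proof of these results.

\para{Our contribution.}
We give a simpler proof, which also saves a logarithmic factor in the first and the third problem.
All algorithms are deterministic.

\begin{theorem}\label{thm:reporting}
\emph{\textsf{All\_2-covers}}$(S,m)$ is solvable in $O(n\log^4n+\Output\cdot\log^2n)$ time.
\end{theorem}
\begin{theorem}\label{thm:shortest}
\emph{\textsf{Shortest\_2-cover}}$(S)$ is solvable in $O(n\log^4n)$ time.
\end{theorem}
\begin{theorem}\label{thm:oracle}
\emph{\textsf{2-cover\_Oracle}}$(S)$ is solvable with $O(n\log^4n)$ time for preprocessing and $O(\log^2n)$ time per query.
\end{theorem}

\para{Techniques and Ideas.}
The proof in~\cite{BGS24} groups both strings of a pair by length or by period, and treats prefix-suffix pairs and border-substring pairs with separate algorithms.
It relies on the runs theorem, the three squares lemma, internal pattern matching, and four-dimensional range stabbing.
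It also develops a persistent segment tree algorithm that lists the points outside a union of rectangles.
We need none of these tools, thanks to three observations.
\begin{enumerate}
\item Extending the prefix of length $x$ by one letter covers at most $n/(x+1)$ new indices.
So the coverage of all prefixes can be written down explicitly, with no regard to periodicity, and one construction serves all pairs.
\item For the second string of a pair, covering an index is a conjunction of at most three tests in the plane, even if this string is periodic.
With the length of the prefix as a further coordinate, the oracle becomes three-dimensional range stabbing.
\item Up to adding periods, all $2$-covers lie in $O(n\log n)$ explicit sequences of pairs, along each of which being a $2$-cover is a monotone property.
This count is a second harmonic sum.
Reporting and minimization then need only oracle queries, and no further geometry.
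\end{enumerate}

Several ideas are taken from~\cite{BGS24}: fixing an index that the second string must contain, anchoring this string on one side of that index, encoding coverage by rectangles (modulo the period in the periodic case), and recovering periodic $2$-covers by adding periods under the control of the oracle.
We prove everything we use from these ideas.
The distinction between prefix-suffix and border-substring pairs is due to~\cite{RS20}.
Spending $O(n/x)$ operations on each length $x$ is a familiar device; see, e.g.,~\cite{RS20}.
The way a covered set grows along a suffix tree edge also underlies the work of Kociumaka et al.~\cite{KPRRW15} on partial covers.

\para{Organization.}
Section~\ref{sec:prelim} collects notation and textbook tools.
Section~\ref{sec:ranges} describes the indices covered by prefixes and by general substrings.
Section~\ref{sec:oracle} combines the two descriptions to prove Theorem~\ref{thm:oracle}.
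Section~\ref{sec:report} derives Theorems~\ref{thm:shortest} and~\ref{thm:reporting} from it.

\section{Preliminaries}\label{sec:prelim}

We write $[a..b]=\{t\in\Z\mid a\le t\le b\}$ and $[n]=[1..n]$, and $\Output$ is the number of reported pairs.
The model is the word RAM, and the letters of $S=S[1..n]$ are integers bounded by a polynomial in $n$.
Substrings are nonempty.
A \emph{fragment} $S[s..e]$ is a substring together with its position, and containment of fragments refers to their intervals.
Algorithms receive and return substrings as fragments.

A \emph{border} of $X$ is a string, possibly $X$ itself, that is both a prefix and a suffix of $X$.
An integer $p\ge1$ is a \emph{period} of $X$ if $X[t]=X[t+p]$ whenever both letters exist, and $\per(X)$ is the least period.
We call $X$ \emph{highly periodic} if $|X|\ge3\per(X)$.
Two facts follow directly from the definition of a period.
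First, distinct occurrences of $X$ start at least $\per(X)$ apart, so $S$ has at most $n/\per(X)$ of them.
Second, if two fragments with period $p$ share at least $p$ indices, then their union has period $p$.

The theorem of Fine and Wilf~\cite{FW65} states that $\gcd(p,q)$ is a period of any string of length at least $p+q$ with periods $p$ and $q$.
It has the following standard consequence.

\begin{lemma}\label{lem:period}
If $V$ is a substring of $Y$ and $|V|\ge2\per(Y)$, then $\per(V)=\per(Y)$.
\end{lemma}
\begin{proof}
Let $p=\per(Y)$ and $q=\per(V)\le p$.
Then $\gcd(p,q)$ is a period of $V$, so $q$ divides $p$.
Now $Y$ is a substring of a power of $V[1..p]$, which is a power of $V[1..q]$.
Thus $q$ is a period of $Y$, and $q=p$.
\end{proof}

\para{Covers.}
A substring \emph{covers} an index $i$ if one of its occurrences in $S$ contains $i$.
It is a \emph{$1$-cover} if it covers all of $[n]$.
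An unordered pair $\{X,Y\}$ of substrings, not necessarily distinct, is a \emph{$2$-cover} if each $i\in[n]$ is covered by $X$ or by $Y$.
Taking $i=1$ and $i=n$ shows that some member of a $2$-cover is a prefix of $S$ and some member is a suffix.

\begin{observation}\label{obs:border}
If $V$ is a border of $X$ and $2|V|\ge|X|$, then $V$ covers all indices that $X$ covers.
\end{observation}
Indeed, each occurrence of $X$ is then the union of its prefix $V$ and its suffix $V$.

\subsection{Range Data Structures}

A \emph{rectangle} is a product of two integer intervals, and a \emph{cuboid} is a product of three.

\begin{lemma}[Range stabbing]\label{lem:stab}
After preprocessing $N$ cuboids in $O(N\log^2N)$ time, one can decide in $O(\log^2N)$ time whether a given point lies in any of them.
\end{lemma}
\begin{proof}
For $N$ points in three dimensions, a range tree built in $O(N\log^2N)$ time counts the points in a query cuboid in $O(\log^2N)$ time~\cite{W85,C88}.
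In Iverson notation, the indicator of $q\in\prod_{k=1}^3[a_k..b_k]$ is $\prod_{k=1}^3([a_k\le q_k]-[b_k<q_k])$.
Expanding the product expresses the number of cuboids containing $q$ as a signed sum of eight such counts, taken over sets of corners.
\end{proof}

\subsection{String Data Structures}

The Knuth--Morris--Pratt (KMP) algorithm~\cite{KMP77} finds all occurrences of a pattern, and also the least periods of all prefixes of a string, in linear time.
We build the suffix tree and the suffix array of $S$ and of its reversal in $O(n)$ time~\cite{F97}.
After $O(n)$ further time, they answer \emph{$\LCP$ queries} in $O(1)$ time~\cite{BF00}.
Such a query returns the length of the longest common prefix, or of the longest common suffix, of two fragments.

\begin{lemma}\label{lem:locate}
Let $f\in[n]$.
After $O(n)$ preprocessing time, given a substring $Y$, one can find an occurrence of $Y$ containing $f$, or learn that there is none, in $O(\log n)$ time.
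\end{lemma}
\begin{proof}
In a copy of the suffix array, replace the entries greater than $f$ by $-\infty$, and build a binary tree of maxima over this copy.
The occurrences of $Y$ form an interval of the suffix array, found by binary search with $\LCP$ queries.
The maximum over this interval gives the last occurrence starting at or before $f$.
If any occurrence contains $f$, this one does.
\end{proof}

\section{Range Descriptions of Covered Indices}\label{sec:ranges}

This section describes the indices covered by a prefix (Lemma~\ref{lem:prefix}) and by a fragment that contains a fixed index (Lemma~\ref{lem:charts}).

\subsection{The Prefix Case}

Let $P_x=S[1..x]$, and let $U_x$ be the set of indices \emph{not} covered by $P_x$.
For a power of two $B\le n$, let $I_B=[B..\min(2B-1,n)]$.

\begin{lemma}\label{lem:prefix}
For each $B$, the following can be computed in $O(n\log n)$ time.
\begin{enumerate}
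\item A set $\cT_B$ of at most $2n$ pairs $(i,J)$, each an index and an interval, such that for $x\in I_B$ one has $i\in U_x$ if and only if $x\in J$ for some $(i,J)\in\cT_B$.
\item For each $x\in I_B$ with $U_x\neq\emptyset$, an index $f(x)\in U_x$, such that $f$ takes at most two values on $I_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in U_x\setminus U_{x+1}$.
Some occurrence of $P_{x+1}$ contains $i$, and its first $x$ indices are covered by $P_x$.
So this occurrence is $S[i-x..i]$, and $i$ is its only index in $U_x$.
The intervals $[i-x..i]$ for different such $i$ are therefore disjoint, which gives
\[
|U_x\setminus U_{x+1}|\le \frac{n}{x+1}.
\]
Let $\cT_B$ consist of all $(i,J)$ such that $J$ is a maximal interval in $\{x\in I_B\mid i\in U_x\}$.
At most $n$ of these intervals end at $\max I_B$, and by the inequality at most $n/B$ end at any other $x\in I_B$.
Hence $|\cT_B|\le2n$.

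To compute $\cT_B$, scan $I_B$ in increasing order, keeping the starting positions of $P_x$ in a balanced search tree.
A position $j$ is deleted when $x$ exceeds the length of the longest common prefix of $S$ and $S[j..n]$.
For each $x$, cut $[n]$ into $\lceil n/x\rceil$ intervals of length at most $x$.
If $j$ and $j'$ are the first and the last starting positions in one of them, then the occurrences starting there cover exactly $[j..j'+x-1]$.
Thus $O(n/B)$ searches give $U_x$ as a sorted list of $O(n/B)$ intervals.
Merging the lists for $x$ and $x+1$ enumerates the symmetric difference of $U_x$ and $U_{x+1}$ in $O(n/B)$ time plus its size.
Each enumerated index opens or closes an interval of $\cT_B$, so the total time is $O(n\log n)$.

The same lists give $f$.
If $n\in U_x$, put $f(x)=n$.
For all remaining $x\in I_B$ with $U_x\ne\emptyset$, the prefix $P_x$ is a border of $S$.
Let $x_0$ be the least of them.
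For each such $x$, the string $P_{x_0}$ is a border of $P_x$ and $2x_0>x$, so $U_{x_0}\subseteq U_x$ by Observation~\ref{obs:border}.
Put $f(x)=\min U_{x_0}$.
\end{proof}

\subsection{The Substring Case}

\begin{definition}
A \emph{chart} consists of a map $\varphi$ from fragments to $[-n..n]^2$, computable in $O(1)$ time, and sets $R_1,\dots,R_n$, each given as a union of $O(1)$ rectangles.
A collection of charts \emph{describes} a fragment $Y$ if, for every $i\in[n]$,
\[
Y\text{ covers }i\quad\iff\quad\varphi(Y)\in R_i\text{ in every chart of the collection}.
\]
\end{definition}

\begin{lemma}\label{lem:charts}
For any $f\in[n]$, one can build $O(\log n)$ charts in $O(n\log n)$ time such that every fragment containing $f$ is described by at most three of them.
Given the fragment, these charts can be selected in $O(\log n)$ time.
\end{lemma}

We first construct charts for two special families of fragments.

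\begin{claim}[Large period]\label{clm:large}
Let $V=S[u..v]$ and $L\ge1$ satisfy $\per(V)>L/2$.
One chart, built in $O(n)$ time, describes all fragments that contain $V$ and are shorter than $4L$.
\end{claim}
\begin{proof}
For each $\delta$ such that $V$ occurs at $u+\delta$, two $\LCP$ queries give the largest interval $[a_\delta..b_\delta]\supseteq[u..v]$ on which $S[t]=S[t+\delta]$.
Let $Y=S[s..e]$ contain $V$.
An occurrence of $Y$ at $s+\delta$ includes an occurrence of $V$ at $u+\delta$.
Therefore $Y$ covers $i$ if and only if one of these shifts $\delta$ satisfies
\[
a_\delta\le s\le i-\delta\le e\le b_\delta .
\]
For fixed $i$ and $\delta$, this says that $\varphi(Y)=(s,e)$ lies in a rectangle.
It also puts both $u$ and $i-\delta$ in $[s..e]$, so $R_i$ needs only the rectangles with $|u+\delta-i|<4L$.
There are at most $16$ of them, as the occurrences of $V$ are more than $L/2$ apart.
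One scan of these occurrences produces all sets $R_i$.
\end{proof}

\begin{claim}[Small period]\label{clm:small}
Let $W=S[u..v]$ and $p=\per(W)$ satisfy $|W|\ge2p$.
Three charts, built in $O(n)$ time, describe all fragments that contain $W$ and have period $p$.
\end{claim}
\begin{proof}
Call a maximal fragment with period $p$ a \emph{block} if $W$ occurs in it.
We find the blocks by extending each occurrence of $W$ with two $\LCP$ queries.
Distinct blocks share fewer than $p$ indices.
A block containing $i$ has length at least $2p$, so it includes $[i-p+1..i]$ or $[i..i+p-1]$.
Hence \emph{each index lies in at most two blocks}.

Let $Y=S[s..e]$ contain $W$ and have period $p$.
Every occurrence of $Y$ lies in a block.
Fix a block $S[a..b]$ with an occurrence of $W$ at $u+\delta_0$, and let $\Delta=\delta_0+p\Z$.
Let $T$ be the two-way infinite string with period $p$ and $T[u..v]=W$.
Then $Y=T[s..e]$, and $S[t]=T[t-\delta_0]$ for $t\in[a..b]$.
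Since $\per(W)=p$, the string $W$ occurs in $T$ only at positions in $u+p\Z$.
So the occurrences of $Y$ in the block are exactly the fragments $S[s+\delta..e+\delta]$ with $\delta\in\Delta$ that lie inside $[a..b]$.

Consecutive ones are $p\le|Y|$ apart, so their union is an interval.
It contains an index $i\in[a..b]$ if and only if there is an occurrence, the first one starts at or before $i$, and the last one ends at or after $i$.
This is equivalent to the conjunction of three conditions:
\begin{align*}
\Fit&:\quad a\le s+\delta\ \text{ and }\ e+\delta\le b&&\text{for some }\delta\in\Delta,\\
\Left&:\quad a\le s+\delta\le i&&\text{for some }\delta\in\Delta,\\
\Right&:\quad i\le e+\delta\le b&&\text{for some }\delta\in\Delta.
\end{align*}

We show that any \emph{two} of them can be tested in the plane.
No condition changes when the same multiple of $p$ is added to $s$ and $e$.
So we may replace $(s,e)$ by $(s_1,e_1)$ or by $(s_2,e_2)$, where
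\[
s_1=s\bmod p,\quad e_1=s_1+(e-s),\qquad e_2=e\bmod p,\quad s_2=e_2-(e-s).
\]
To test $\Fit$ or $\Left$ on $(s_1,e_1)$, it suffices to try the least $\delta\in\Delta$ with $a\le s_1+\delta$.
This shift lies in $\Delta_1=\Delta\cap[a-p+1..a+p-1]$.
To test $\Fit$ or $\Right$ on $(s_2,e_2)$, it suffices to try the greatest $\delta\in\Delta$ with $e_2+\delta\le b$.
This shift lies in $\Delta_2=\Delta\cap[b-2p+1..b]$.
Both sets have at most two elements and do not depend on $Y$.
Thus
\begin{align*}
\Fit\wedge\Left&\iff\exists\,\delta_1\in\Delta_1:\ a\le s_1+\delta_1\le i,\ \ e_1+\delta_1\le b,\\
\Fit\wedge\Right&\iff\exists\,\delta_2\in\Delta_2:\ a\le s_2+\delta_2,\ \ i\le e_2+\delta_2\le b,\\
\Left\wedge\Right&\iff\exists\,\delta_1\in\Delta_1,\ \delta_2\in\Delta_2:\ a\le s_1+\delta_1\le i\le e_2+\delta_2\le b.
\end{align*}
Each line defines at most four rectangles, for the points $(s_1,e_1)$, $(s_2,e_2)$, and $(s_1,e_2)$, respectively.
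These points are the values $\varphi(Y)$ in our three charts.
In each chart, $R_i$ is the union of the corresponding rectangles over the blocks containing $i$.
The blocks have total length at most $2n$, so the construction takes $O(n)$ time.

If $Y$ covers $i$, then some block satisfies all three conditions, and $\varphi(Y)\in R_i$ in all three charts.
Conversely, suppose that $\varphi(Y)\in R_i$ in all three charts.
At most two blocks contain $i$, so two of these memberships come from the same block.
Any two of the three lines together give $\Fit\wedge\Left\wedge\Right$, so $Y$ covers $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
Let $L\le n$ range over the powers of two, and let $W=S[u..v]$ range over those of $S[f-L+1..f]$ and $S[f..f+L-1]$ that lie within $S$.
Among the fragments that contain $W$ and whose least period exceeds $L/2$, let $V_1$ be the shortest one ending at $v$, and let $V_2$ be the shortest one starting at $u$.
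KMP finds them, or shows that they do not exist, in $O(n)$ time.
Apply Claim~\ref{clm:large} to each of $V_1,V_2$ that exists, and apply Claim~\ref{clm:small} to $W$ if $\per(W)\le L/2$.
In total we get $O(\log n)$ charts in $O(n\log n)$ time.

Given $Y=S[s..e]$ containing $f$, choose $L$ with $2L\le|Y|+1<4L$.
Then $Y$ contains one of the two fragments $W$ for this $L$.
If it also contains the corresponding $V_1$ or $V_2$, select the chart of that fragment.
Otherwise, both $S[s..v]$ and $S[u..e]$ have least period at most $L/2$.
By Lemma~\ref{lem:period}, both of these periods equal $\per(W)$.
The two fragments overlap in $W$, so $Y$ has period $\per(W)\le L/2$, and we select the three charts of $W$.
\end{proof}

\section{The 2-Cover Oracle}\label{sec:oracle}

We now prove Theorem~\ref{thm:oracle}.
The pair $\{P_x,Y\}$ is a $2$-cover exactly when $Y$ covers all of $U_x$.
We store the ways in which this can fail as cuboids.

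\para{Construction.}
For each power of two $B\le n$, apply Lemma~\ref{lem:prefix}.
For each of the at most two values of $f$ on $I_B$, apply Lemmas~\ref{lem:locate} and~\ref{lem:charts}.
For each resulting chart, build the structure of Lemma~\ref{lem:stab} on the set
\[
\bigcup_{(i,J)\in\cT_B}J\times\bigl([-n..n]^2\setminus R_i\bigr).
\]
Cutting the square along the sides of the rectangles of $R_i$ splits the complement of $R_i$ into $O(1)$ rectangles, so this set is a union of $O(n)$ cuboids.
By Lemma~\ref{lem:prefix}, for $x\in I_B$ and $q\in[-n..n]^2$,
\begin{equation}\label{eq:free}
(x,q)\text{ lies in no cuboid}\quad\iff\quad q\in R_i\text{ for all }i\in U_x.
\end{equation}

\para{Query.}
Test with $\LCP$ queries whether one of the two strings is a prefix of $S$, and answer False if neither is.
Otherwise write the pair as $\{P_x,Y\}$, with $x\in I_B$.
If $U_x=\emptyset$, answer True.
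If not, use Lemma~\ref{lem:locate} to replace $Y$ by an occurrence containing $f(x)$, and answer False if there is none.
Among the charts built for $B$ and $f(x)$, select at most three that describe $Y$.
Answer True if and only if, for each of them, the point $(x,\varphi(Y))$ lies in no cuboid of its structure.

\para{Correctness.}
The early answers are right because every $2$-cover contains a prefix and because $f(x)\in U_x$.
By~\eqref{eq:free}, the last test succeeds exactly when $\varphi(Y)\in R_i$ for every selected chart and every $i\in U_x$.
As these charts describe $Y$, this means that $Y$ covers all of $U_x$.

\para{Complexity.}
There are $O(\log n)$ values of $B$ and $O(\log n)$ charts for each.
A stabbing structure costs $O(n\log^2n)$ time, for a total of $O(n\log^4n)$, and the rest of the construction takes $O(n\log^2n)$ time.
A query takes $O(\log n)$ time plus at most three stabbing queries, that is, $O(\log^2n)$ time.
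This proves Theorem~\ref{thm:oracle}.

\section{Finding and Reporting 2-Covers}\label{sec:report}

From now on we use the oracle only through its queries.

A \emph{chain} is a sequence of substrings of consecutive lengths whose occurrences have the same set of starting positions, or the same set of ending positions.
It is stored as one such position and a range of lengths.
A longer member of a chain covers all indices that a shorter one covers.
The substrings of $S$ that end on one edge of the suffix tree (built with an end marker) form a chain, and these $O(n)$ chains partition the distinct substrings.
The prefixes of $S$ with exactly $c$ occurrences also form a chain, because the sets of starting positions of prefixes are nested.
The same holds for suffixes.
All these chains can be read off the two suffix trees in $O(n)$ time.

\begin{definition}
A \emph{ladder} is a pair $(A,K)$ of a substring and a chain, of one of three types:
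\begin{enumerate}
\item $A$ is a border of $S$ that is not highly periodic, and $K$ is the chain of a suffix tree edge;
\item $A$ is a suffix, and $K$ consists of the prefixes with exactly $c$ occurrences, for some $c\le3n/|A|$;
\item $A$ is a prefix, and $K$ consists of the suffixes with exactly $c$ occurrences, for some $c\le3n/|A|$.
\end{enumerate}
Its \emph{rungs} are the pairs $\{A,Y\}$ with $Y\in K$.
\end{definition}

\begin{observation}\label{obs:monotone}
If a rung of a ladder is a $2$-cover, then so are all longer rungs of this ladder.
\end{observation}

An \emph{extension} of a pair replaces a member $X$ that is a prefix of $S$ by the prefix of length $|X|+\per(X)$, or does the same with suffixes, provided that this length is at most $n$.
A pair has at most four extensions.
After running KMP on $S$ and on its reversal, they are computable in $O(1)$ time.

\begin{lemma}\label{lem:ladders}
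There are $O(n\log n)$ ladders, and they can be listed in $O(n\log n)$ time.
Every $2$-cover is obtained from a rung by zero or more extensions, with all pairs in this sequence being $2$-covers.
\end{lemma}
\begin{proof}
Let $A'$ and $A$ be borders of $S$ with $|A'|<|A|$.
Then $|A|-|A'|$ is a period of $A$, so $|A'|<\frac23|A|$ unless $A$ is highly periodic.
Type~1 thus has $O(\log n)$ choices of $A$, which KMP finds, and $O(n)$ choices of $K$.
Each other type has at most $\sum_{a=1}^n3n/a=O(n\log n)$ ladders.
Listing them is immediate from the definition.

Let $X$ be a highly periodic prefix or suffix of $S$.
To \emph{trim} $X$ is to replace it by its border $X^-$ of length $|X|-\per(X)$.
Trimming preserves being a prefix of $S$ and being a suffix of $S$.
By Observation~\ref{obs:border}, it turns a $2$-cover into a $2$-cover.
By Lemma~\ref{lem:period}, $\per(X^-)=\per(X)$, so an extension undoes it.
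It remains to trim an arbitrary $2$-cover down to a rung.

If a member is a border of $S$, trim it until it is not highly periodic.
The result is a rung of type~1.
Otherwise, one member is a prefix and the other is a suffix.
Trim both until we reach a prefix $X$ and a suffix $Y$ that are not highly periodic.
If $|X|\ge|Y|$, then $X$ has at most $n/\per(X)<3n/|X|\le3n/|Y|$ occurrences, so $\{X,Y\}$ is a rung of type~2.
If $|X|<|Y|$, it is a rung of type~3 by symmetry.
\end{proof}

\subsection{A Shortest 2-Cover}

\begin{proof}[Proof of Theorem~\ref{thm:shortest}]
Build the oracle.
Keep the shortest $2$-cover seen so far, initially $\{S,S[1]\}$, and let $\mu$ be its length.
On each ladder, query the longest rung of length less than $\mu$.
If the answer is True, keep this rung, update $\mu$, and repeat.
If the answer is False, or there is no such rung, move to the next ladder.

By Observation~\ref{obs:monotone}, a ladder that we leave has no $2$-cover shorter than $\mu$.
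Extensions increase length, so by Lemma~\ref{lem:ladders} a shortest $2$-cover is a rung.
Hence the final pair is optimal.
Each True answer decreases $\mu$, which starts at $n+1$, and each ladder gives at most one False answer.
So there are $O(n\log n)$ queries, and building the oracle dominates the time.
\end{proof}

\subsection{All 2-Covers up to a Given Length}

\begin{proof}[Proof of Theorem~\ref{thm:reporting}]
Build the oracle.
On each ladder, query the rungs of length at most $m$ from the longest to the shortest, stopping at the first False answer.
Whenever a pair receives the answer True for the first time, report it and query its extensions of length at most $m$.
The same rule applies to the answers to these queries.

To recognize repetitions, keep the reported pairs in a balanced search tree, with each substring represented by a fixed occurrence.
We use its occurrence as a prefix if it has one, and otherwise its occurrence as a suffix if it has one.
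Any other substring that we meet comes from its unique suffix tree edge, and we use the position stored with that chain.
A lookup or an insertion then takes $O(\log n)$ time.

Every reported pair is a $2$-cover of length at most $m$, and it is reported once.
By Observation~\ref{obs:monotone}, the scans find all such $2$-covers that are rungs.
Extensions increase length, so by Lemma~\ref{lem:ladders} all the others are found as well.

The scans receive $O(n\log n)$ False answers.
A pair is a rung of at most six ladders, since the type and the choice of the member $A$ determine the ladder.
So the scans receive at most $6\cdot\Output$ True answers.
Extensions account for at most $4\cdot\Output$ further queries.
The total time is $O(n\log^4n+(n\log n+\Output)\log^2n)$, as claimed.
\end{proof}

\begin{remark}
The algorithm lists every pair explicitly.
In~\cite{BGS24}, the pairs containing a $1$-cover may instead be represented by the list of $1$-covers, which we have from Lemma~\ref{lem:prefix}.
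Theorem~\ref{thm:reporting} remains true if these pairs are omitted and not counted in $\Output$.

Call a highly periodic prefix or suffix $X$ \emph{critical} if $X^-$ is a $1$-cover and $X$ is not.
Allow critical strings as $A$ in ladders of type~1, skip the ladders whose $A$ is a $1$-cover, and never report or extend a pair containing a $1$-cover.
In the proof of Lemma~\ref{lem:ladders}, trimming can now stop before it creates a $1$-cover, so all required pairs are found.
A $1$-cover can only be the longest member of a chain, so each scan meets at most one omitted pair.

It remains to check that there are $O(\log n)$ critical prefixes; suffixes are symmetric.
Distinct critical prefixes $X,Z$ have $X^-\ne Z^-$.
Suppose that $0<d\le|X^-|/2$, where $d=|Z^-|-|X^-|$.
Both $X^-$ and $Z^-$ are borders of $S$, so $d$ is a period of $Z^-$.
Then $p=\per(Z^-)$ divides $d$ by the theorem of Fine and Wilf, and $\per(X^-)=p$ by Lemma~\ref{lem:period}.
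Thus $X$, which has length $|Z^-|-(d-p)$, is a border of $Z^-$.
By Observation~\ref{obs:border} it is a $1$-cover, a contradiction.
So the lengths $|X^-|$ grow by factors greater than $3/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE93}
A.~Apostolico and A.~Ehrenfeucht.
Efficient detection of quasiperiodicities in strings.
\emph{Theoretical Computer Science}, 119(2):247--265, 1993.

\bibitem{BF00}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN 2000}, pages 88--94.

\bibitem{BGS24}
I.~Boneh, S.~Golan, and A.~Shur.
String 2-covers with no length restrictions.
In \emph{ESA 2024}, LIPIcs 308, article 31. arXiv:2405.11475.

\bibitem{C88}
B.~Chazelle.
A functional approach to data structures and its use in multidimensional searching.
\emph{SIAM Journal on Computing}, 17(3):427--462, 1988.

\bibitem{CIMS05}
R.~Cole, C.~S. Iliopoulos, M.~Mohamed, W.~F. Smyth, and L.~Yang.
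The complexity of the minimum $k$-cover problem.
\emph{Journal of Automata, Languages and Combinatorics}, 10(5/6):641--653, 2005.

\bibitem{F97}
M.~Farach.
Optimal suffix tree construction with large alphabets.
In \emph{FOCS 1997}, pages 137--143.

\bibitem{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proceedings of the American Mathematical Society}, 16(1):109--114, 1965.

\bibitem{KMP77}
D.~E. Knuth, J.~H. Morris, and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM Journal on Computing}, 6(2):323--350, 1977.

\bibitem{KPRRW15}
T.~Kociumaka, S.~P. Pissis, J.~Radoszewski, W.~Rytter, and T.~Wale\'n.
Fast algorithm for partial covers in words.
\emph{Algorithmica}, 73(1):217--233, 2015. arXiv:1401.0163.

\bibitem{MS94}
D.~Moore and W.~F. Smyth.
An optimal algorithm to compute all the covers of a string.
\emph{Information Processing Letters}, 50(5):239--246, 1994. Correction in 54(2):101--103, 1995.

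\bibitem{RS20}
J.~Radoszewski and J.~Straszy\'nski.
Efficient computation of 2-covers of a string.
In \emph{ESA 2020}, LIPIcs 173, article 77.

\bibitem{W85}
D.~E. Willard.
New data structures for orthogonal range queries.
\emph{SIAM Journal on Computing}, 14(1):232--253, 1985.

\end{thebibliography}

\end{document}
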